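\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\reals}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\Pos}{\mathcal P}
\newcommand{\tP}{\widetilde{\mathcal P}}
\newcommand{\tp}{\tilde p}
\newcommand{\g}{\mathbf g}
\newcommand{\wall}{\mathfrak d_\infty}

\title[Neighboring seeds and earthquakes]{Neighboring seeds and earthquakes:\\ The earthquake theorem in affine type}
\author{Claude}
\date{Autonomous unpublished manuscript}

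\begin{document}

\begin{abstract}
Asaka, Ishibashi, and Kano proved an analog of Thurston's earthquake theorem for cluster algebras of finite type.
We prove the uniqueness half of their theorem for every exchange matrix.
We then use neighboring seeds to define earthquakes along the imaginary wall and prove the whole theorem in affine type.
For every other indecomposable acyclic exchange matrix of infinite type, we show that the existence half fails.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Thurston's earthquake theorem \cite{Thurston,Kerckhoff} says that any two points in the Teichm\"uller space of a closed surface are joined by a left earthquake along a unique measured lamination.
A version for surfaces with boundary appears in~\cite{BKS}.
In the setting of cluster algebras, Teichm\"uller space is replaced by the positive real points of a cluster Poisson variety, and laminations are replaced by tropical points~\cite{FG}.
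Asaka, Ishibashi, and Kano~\cite{AIK} defined earthquakes in this setting and proved the earthquake theorem in finite type.
Their definition makes sense for any exchange matrix, provided that the tropical point lies in the $\g$-vector fan, and it leaves open the question of whether the theorem holds in infinite type.

In this paper, we answer the question for acyclic exchange matrices and answer half of it in general.
For every exchange matrix, two positive points are joined by at most one earthquake along the $\g$-vector fan (Theorem~\ref{unique}).
In affine type, earthquakes extend continuously to all tropical points, and any two positive points are joined by exactly one earthquake (Theorem~\ref{affine}).
For the remaining indecomposable acyclic exchange matrices of infinite type, the points that can be reached from a given point are not even dense (Corollary~\ref{acyclic}).
The first two results also have infinitesimal versions, which extend the deformations of the $\g$-vector fan constructed in finite type in~\cite{AIK}.
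Some affine types come from marked surfaces, where hyperbolic geometry is available.
The argument here is the same for all affine types, including the exceptional ones.

The obstacle in affine type is the \newword{imaginary wall}, the closure of the complement of the $\g$-vector fan.
No seed supplies a formula for earthquakes along points in its relative interior, and infinitely many cones of the fan accumulate on it from both sides.
We deal with the wall by the method of Reading, Rupel, and Stella~\cite{RRS}, which Reading and Stella~\cite{RS} used to construct universal geometric coefficients.
The method is to work in \newword{neighboring seeds}, where the wall is the product of a ray and a fan of finite type~C, and where type-C mutations can be carried out without leaving the class of neighboring seeds.
In our problem, the product structure splits an earthquake along the wall into two commuting pieces: an ordinary earthquake along the type-C fan and a twist that is computed in rank~$2$.

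The other ideas are borrowed from hyperbolic geometry.
Twists are Hamiltonian flows of length functions, as shown by Wolpert~\cite{Wolpert}, and length functions are convex along earthquakes, as shown by Kerckhoff~\cite{Kerckhoff}.
Our proof of uniqueness is modeled on Kerckhoff's use of convexity \cite{Kerckhoff,Kerckhoff2}, with logarithms of cluster variables as lengths and with Laurent positivity as the source of convexity.

We begin with background on earthquakes and on neighboring seeds, and then treat uniqueness and existence in turn.

\section{Earthquakes and length functions}\label{quake sec}
Let $B$ be an $n\times n$ exchange matrix.
Fix a diagonal matrix $D$ with positive integer diagonal entries $d_1,\ldots,d_n$ such that $\Omega=-DB$ is skew-symmetric.
We refer to the vertices $t$ of the $n$-regular tree as seeds and write $B_t$ for the exchange matrix at~$t$, with $B=B_{t_0}$.
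The notation $[x]_+$ means $\max(x,0)$.

A \newword{positive point} is a family $p=(\xi^t)$ of vectors in $\reals^n$, one for each seed, with the following property.
If $t'$ is obtained from $t$ by mutation at $k$ and $B_t=[b_{ij}]$, then
\begin{equation}\label{mut}
\xi^{t'}_k=-\xi^t_k
\quad\text{and}\quad
\xi^{t'}_j=\xi^t_j+[-b_{kj}]_+\xi^t_k+b_{kj}\log\bigl(1+e^{\xi^t_k}\bigr)\ \text{ for }j\neq k.
\end{equation}
A \newword{tropical point} is a family $a=(a^t)$ that satisfies the same rule with $\log(1+e^x)$ replaced by $[x]_+$.
The tropical rule is the mutation map $\eta_k^{B_t}$ of~\cite{universal}.
We write $\Pos$ and $\T$ for the spaces of positive and tropical points.
We identify each with $\reals^n$ using the coordinates at $t_0$, and we omit the superscript $t_0$.

The \newword{chamber} of a seed $t$ is $C_t=\{a\in\T:a^t\ge0\}$.
The chambers are the maximal cones of the $\g$-vector fan for $B^T$, which is a subfan of the mutation fan~$\F_B$ \cite[Section~8]{universal}.
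Let $\G$ be their union.
For $a\in C_t$, the \newword{earthquake} of $p$ along $a$ is the point $E(p,a)\in\Pos$ defined by
\[\xi^t(E(p,a))=\xi^t(p)+a^t.\]
Up to conventions, this is the definition in~\cite{AIK}.
The \newword{infinitesimal earthquake} $V(p,a)$ is the velocity of $\tau\mapsto E(p,\tau a)$ at $\tau=0$.
Lemma~\ref{flow} will show that these definitions do not depend on the choice of a chamber containing~$a$.
They visibly do not depend on the choice of~$t_0$.

To study earthquakes, we use the cluster algebra with exchange matrix $-B$ and principal coefficients at $t_0$.
Write $x_{j;t}$ for its cluster variables, $\g_{j;t}$ for their $\g$-vectors, $y_1,\ldots,y_n$ for the frozen variables, and $\hat y_{j;t}$ for the usual monomials read from the columns of the extended exchange matrix at~$t$.
Let $\tP$ be the space of assignments of positive real values to the initial cluster variables and frozen variables.
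The functions $\xi_j^t=\log\hat y_{j;t}$ satisfy~\eqref{mut} by \cite[Proposition~3.9]{ca4}, so they define a map $\pi:\tP\to\Pos$.
We use $\xi$ and $w_i=d_i^{-1}\log x_{i;t_0}$ as coordinates on~$\tP$.
In these coordinates, $\log y=\xi+\Omega w$.

We need five known facts.
\begin{enumerate}[label=(F\arabic*),ref=(F\arabic*)]
\item\label{sep}
For every seed $t$, each cluster variable $x$ is a Laurent monomial in the $x_{j;t}$ and the $y_j$, times a polynomial $F^t_x(\hat y_{1;t},\ldots,\hat y_{n;t})$.
For $t=t_0$, the monomial is the monomial in the $x_{j;t_0}$ whose exponent is the $\g$-vector of $x$ \cite[Corollary~6.3]{ca4}.
The polynomial $F^t_x$ has nonnegative coefficients and constant term~$1$~\cite{GHKK}.
\item\label{gvec}
If $a\in C_t$, then $a=\sum_jd_j^{-1}a_j^tD\g_{j;t}$.
(This combines \cite[Proposition~8.13]{universal} with the rescaling that relates $\g$-vectors for $B^T$ and for $-B$~\cite{NZ}.)
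A cluster variable is determined by its $\g$-vector~\cite{GHKK}.
\item\label{poisson}
The Poisson bracket on $\tP$ given by $\{w_i,w_j\}=0$, $\{w_i,\xi_j\}=\delta_{ij}$, and $\{\xi_i,\xi_j\}=\Omega_{ji}$ is compatible with the cluster structure \cite{GSV,BZ}.
That is, for each seed $t$, the brackets among the functions $\log x_{i;t}$ and $\log y_i$ are constant, and $\{\log x_{i;t},\xi^t_j\}=d_i\delta_{ij}$.
\item\label{compat}
If $F_x^t$ does not involve its $j$th variable, then some cluster contains both $x$ and $x_{j;t}$~\cite{FuGyoda}.
If every two cluster variables in a set lie in a common cluster, then the whole set lies in a cluster~\cite{CaoLi}.
\item\label{theta}
Suppose $m_1,\ldots,m_k$ and $m=\sum_i m_i$ are $\g$-vectors of cluster monomials.
Then the product of the $F$-polynomials for $m_1,\ldots,m_k$, minus the $F$-polynomial for $m$, has nonnegative coefficients.
Indeed, by~\cite{GHKK}, cluster monomials are theta functions, theta functions have nonnegative coefficients, and a product of theta functions $\vartheta_{m_i}$ is $\vartheta_m$ plus a nonnegative combination of theta functions.
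\end{enumerate}

The \newword{length function} of $a\in C_t$ is the function $\ell_a=\sum_jd_j^{-1}a_j^t\log x_{j;t}$ on~$\tP$.
The cluster variables that occur with nonzero coefficients form the \newword{support} of~$a$.
Since the chambers form a fan, \ref{gvec} implies that $\ell_a$ and the support depend only on~$a$.
By \ref{sep} and~\ref{gvec},
\begin{equation}\label{ell}
\ell_a=a\cdot w+f_a(\xi),\qquad\text{where}\qquad f_a(\xi)=\sum_jd_j^{-1}a_j^t\log F^{t_0}_{x_{j;t}}(e^{\xi_1},\ldots,e^{\xi_n}).
\end{equation}
The function $f_a$ is smooth, convex, nonnegative, and weakly increasing in each~$\xi_i$.
On each chamber, it depends linearly on~$a$.

Write $\Phi_a^\tau$ for the Hamiltonian flow of $\ell_a$, along which a function $h$ has derivative $\{\ell_a,h\}$.
The flow preserves $\ell_a$, and its equations are
\begin{equation}\label{ode}
\dot\xi=a+\Omega\nabla f_a(\xi),\qquad\dot w=-\nabla f_a(\xi).
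\end{equation}
In particular, $\xi+\Omega w$ moves with constant velocity $a$.
Also,
\begin{equation}\label{bracket}
\{\ell_a,\ell_b\}=a\cdot\nabla f_b-b\cdot\nabla f_a+\nabla f_b\cdot\Omega\nabla f_a,
\end{equation}
which depends only on $\xi$.

\begin{lemma}\label{flow}
Suppose $a,b\in\G$ and $\tp\in\tP$, and set $p=\pi(\tp)$.
\begin{enumerate}[label=\bf\arabic*.,ref=\arabic*]
\item\label{is flow}
The flow $\Phi_a$ is complete, and $E(p,\tau a)=\pi(\Phi_a^\tau\tp)$ for $\tau\ge0$.
\item\label{commute}
If $a$ and $b$ lie in a common chamber, then $\{\ell_a,\ell_b\}=0$.
\item\label{convex}
The function $\tau\mapsto\ell_b(\Phi_a^\tau\tp)$ is convex.
If its second derivative vanishes at $0$, then $a$ and $b$ lie in a common chamber.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $a\in C_t$.
By \ref{poisson}, the global coordinates $\log x_{j;t}$ and $\log y_j$ are affine functions of $\tau$ along the flow, and $\xi^t$ moves with velocity $a^t$.
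This proves Assertion~\ref{is flow}.
If also $b\in C_t$, then $\{\ell_a,\ell_b\}$ is constant.
As all entries of $\xi$ tend to $-\infty$, both $\nabla f_a$ and $\nabla f_b$ tend to $0$, so the constant is $0$ by~\eqref{bracket}.

Now let $b$ be arbitrary and let $x$ be in its support.
Write $F_x^t=\sum_mc_m\hat y_t^m$, summing over the exponents $m$ with $c_m>0$.
Along the flow, $\log x$ is an affine function of $\tau$ plus
\[\log\sum_mc_m\exp\bigl(m\cdot\xi^t(p)+\tau\,m\cdot a^t\bigr).\]
The second derivative of this expression is the variance of $m\cdot a^t$ for a probability distribution that gives positive weight to each $m$.
Thus $\ell_b$ is convex along the flow.
If its second derivative vanishes, then for each such $x$, the number $m\cdot a^t$ is independent of $m$.
Since $m=0$ occurs, this number is $0$, so $F_x^t$ involves no variable $j$ with $a^t_j>0$.
By \ref{compat}, the supports of $a$ and $b$ lie in a common cluster, whose chamber contains $a$ and~$b$.
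\end{proof}

\section{Neighboring seeds and the imaginary wall}\label{neigh sec}
In this section, $B$ is of \newword{affine type}, meaning that it is mutation-equivalent to an acyclic exchange matrix whose Cartan companion is of affine type.
In that case, $\G$ is the complement of the relative interior of a closed cone $\wall$ of codimension~$1$, the imaginary wall.
The mutation fan $\F_B$ consists of the $\g$-vector fan together with cones in $\wall$ that contain one further ray, the \newword{imaginary ray} \cite{afframe,affscat}.
The nonpositive orthant is a cone of $\F_B$ for any $B$ \cite[Propositions~7.1 and~8.9]{universal}, so in affine type it is a chamber.

A seed is \newword{neighboring} if $n-2$ rays of its chamber lie in $\wall$.
Such seeds exist.
The following theorem collects what we need from \cite[Theorem~4.38 and Propositions~4.49--4.55]{RRS}.
See also \cite[Section~3]{RS}.
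Those references describe $\F_{B^T}$, and we have transposed.
The first assertion can be read off from the seven $3\times3$ matrices listed in \cite[Theorem~4.38]{RRS}.

\begin{theorem}\label{neigh}
Suppose $t$ is neighboring and write $B_t=[b_{ij}]$.
After reindexing, the following hold in the coordinates at~$t$.
\begin{enumerate}[label=\bf\arabic*.,ref=\arabic*]
\item\label{shape}
We have $b_{n-1,n}>0$ and $b_{n-1,n}b_{n,n-1}=-4$.
For all $j\le n-2$, we have $b_{j,n-1}\ge0$ and $2b_{jn}=-b_{j,n-1}b_{n-1,n}$.
\item\label{halfplane}
The imaginary ray is spanned by $v=2e_{n-1}-b_{n-1,n}e_n$.
The wall $\wall$ consists of the vectors $a_0+\lambda v$ with $\lambda\ge0$ and $a_0\in\reals^{n-2}\times\{0\}$.
\item\label{type C}
The cones of the mutation fan in $\reals^{n-2}\times\{0\}$ form the mutation fan of an exchange matrix whose components are of finite type~C.
For each mutation map $\eta$ of that matrix, there is a sequence of mutations from $t$ to a neighboring seed whose mutation map sends each $a_0+\lambda v\in\wall$ to $\eta(a_0)+\lambda v$.
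\end{enumerate}
\end{theorem}

We call $n-1$ and $n$ the \newword{affine indices} of $t$ and write $\sigma_t$ for the face of $C_t$ where the affine coordinates vanish.
In finite type, each cone of the mutation fan is sent into the nonnegative orthant by some mutation map.
Thus Theorem~\ref{neigh}.\ref{type C} has the following consequence.

\begin{proposition}\label{cover}
Each cone of $\F_B$ in the relative boundary of $\wall$ is contained in $\sigma_t$ for some neighboring seed~$t$.
\end{proposition}

The next lemma lets us approach the imaginary ray without leaving the star of~$\sigma_t$.

\begin{lemma}\label{approach}
Suppose $t$ is neighboring.
Let $t_1,t_2,\ldots$ be the seeds obtained from $t$ by mutating at $n,n-1,n,n-1,\ldots$.
Then each chamber $C_{t_k}$ contains~$\sigma_t$.
In the coordinates at $t$, its other two rays are zero in the non-affine entries, and these rays converge to the imaginary ray as $k\to\infty$.
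\end{lemma}
\begin{proof}
By Theorem~\ref{neigh}.\ref{shape}, mutation at $n$ negates the entries of $B_t$ in the affine rows and columns and changes no other entries.
The new matrix satisfies the same conditions with $n-1$ and $n$ exchanged.
Thus at every step of the sequence, the row being mutated is nonnegative in the non-affine columns.
Therefore, if a vector is nonpositive in the entry being mutated, that step leaves its non-affine entries unchanged.

The affine entries transform by the mutation maps of the $2\times2$ affine block.
For that block, the chambers along our sequence fill the sector from $e_{n-1}$ up to, but not including, the ray spanned by $v$.
For a vector in the $k$th of these chambers, each of the first $k$ mutations takes place at a nonpositive entry.
(See the description of rank-$2$ mutation fans in~\cite{universal}.)
Thus $C_{t_k}$ is the product of $\reals_{\ge0}^{n-2}$ with the $k$th rank-$2$ chamber.
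\end{proof}

\section{Uniqueness of earthquakes in arbitrary type}\label{unique sec}
We return to an arbitrary exchange matrix and prove the following theorem.

\begin{theorem}\label{unique}
For any exchange matrix $B$ and any $p\in\Pos$, the maps $a\mapsto E(p,a)$ and $a\mapsto V(p,a)$ are injective on $\G$.
\end{theorem}

Since $V(p,\cdot)$ is linear on each chamber, the theorem implies that the images of the chambers form a fan in the tangent space at $p$, isomorphic to the $\g$-vector fan.

We state the main step in enough generality to use it again on the imaginary wall.

\begin{lemma}\label{rigid}
Suppose $\ell_a=a\cdot w+f_a(\xi)$ and $\ell_b=b\cdot w+f_b(\xi)$ are smooth functions on $\tP$ with complete flows $\Phi_a$ and $\Phi_b$.
Fix $\tp\in\tP$ and suppose that
\[\varphi(\tau)=\ell_b(\Phi_a^\tau\tp)\quad\text{and}\quad\psi(\tau)=\ell_a(\Phi_b^\tau\tp)\]
are convex.
If the curves $\pi(\Phi_a^\tau\tp)$ and $\pi(\Phi_b^\tau\tp)$ have the same position at $\tau=1$ or the same velocity at $\tau=0$, then $\varphi''(0)=0$.
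\end{lemma}
\begin{proof}
Write $c=\{\ell_a,\ell_b\}$.
Then $\varphi'(\tau)=c(\Phi_a^\tau\tp)$ and $\psi'(\tau)=-c(\Phi_b^\tau\tp)$.
By~\eqref{bracket}, $c$ is a function on $\Pos$.
If the velocities agree, then $\varphi''(0)=-\psi''(0)$, and both are zero by convexity.

Suppose instead that $q=\Phi_a^1\tp$ and $q'=\Phi_b^1\tp$ have the same coordinates $\xi$, and set $z=w(q')-w(q)$.
Since $\xi+\Omega w$ has velocity $a$ under one flow and $b$ under the other, $\Omega z=b-a$.
Each flow preserves its own Hamiltonian, so
\[\varphi(1)-\varphi(0)=\ell_b(q)-\ell_b(q')=-b\cdot z
\quad\text{and}\quad
\psi(1)-\psi(0)=\ell_a(q')-\ell_a(q)=a\cdot z.\]
The sum of these is $-(\Omega z)\cdot z=0$.
Thus the convex function $\varphi+\psi$ takes the same value at $0$ and $1$.
Its derivative at $0$ is zero, so it is constant on $[0,1]$.
Since both summands are convex, both are affine there.
\end{proof}

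\begin{proof}[Proof of Theorem~\ref{unique}]
Suppose $E(p,a)=E(p,b)$ or $V(p,a)=V(p,b)$.
By Lemmas~\ref{flow} and~\ref{rigid}, $a$ and $b$ lie in a common chamber $C_t$.
In the coordinates at $t$, either equation says that $a^t=b^t$.
\end{proof}

We also need estimates that are uniform over all chambers.
The hypothesis of the next proposition amounts to the existence of a green-to-red sequence.

\begin{proposition}\label{bounds}
Suppose the nonpositive orthant is a chamber.
Then there is a constant $K$ such that the following hold for all $a,b\in\G$, $\xi\in\reals^n$, and $p\in\Pos$.
\begin{enumerate}[label=\bf\arabic*.,ref=\arabic*]
\item\label{lip}
$|f_a(\xi)-f_b(\xi)|\le K(1+|\xi|)\,|a-b|$.
\item\label{displace}
$|\xi(E(p,a))-\xi(p)-a|\le K(1+|\xi(p)|)$.
\end{enumerate}
\end{proposition}
\begin{proof}
The vectors $\pm e_i$ are in $\G$, and $f_{e_i}=0$.
Set $h_i=f_{-e_i}$.
This is a positive multiple of the logarithm of an $F$-polynomial, so it has at most linear growth in~$\xi$.
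For rational $a,b\in\G$, write $a$ as $b$ plus a nonnegative combination of the $\pm e_i$, clear denominators, and apply~\ref{theta}.
The result is
\begin{equation}\label{subadd}
f_a\le f_b+\sum_i[b_i-a_i]_+h_i.
\end{equation}
Rational points are dense in each chamber, so \eqref{subadd} holds for all $a,b\in\G$.
Assertion~\ref{lip} follows.

Fix a chamber $C_t$, and define $u(\xi)\in\reals^n$ by requiring $f_a(\xi)=a\cdot u(\xi)$ for all $a\in C_t$.
Taking $b$ in the interior of $C_t$ and $a=b\pm\varepsilon e_i$ in~\eqref{subadd}, we find that $-h_i\le u_i\le0$.
The entries of $w+u(\xi)$ are linear combinations of the functions $\log x_{j;t}$.
By Lemma~\ref{flow}.\ref{commute}, they are constant along $\Phi_a$ for $a\in C_t$.
Thus if the flow takes $(\xi,w)$ to $(\xi',w')$ in time $1$, then
\[w_i'-w_i=u_i(\xi)-u_i(\xi')\ge-h_i(\xi).\]
On the other hand, $w'_i-w_i\le0$ by~\eqref{ode}, because $f_a$ is weakly increasing.
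Assertion~\ref{displace} follows because $\xi'-\xi-a=-\Omega(w'-w)$.
\end{proof}

\section{Existence of earthquakes in affine type}\label{exist sec}
We can now state the earthquake theorem in affine type.

\begin{theorem}\label{affine}
Suppose $B$ is an exchange matrix of affine type.
Then $E$ and $V$ extend uniquely to continuous maps on $\Pos\times\T$.
For each $p\in\Pos$, the map $E(p,\cdot)$ is a homeomorphism from $\T$ to $\Pos$, and $V(p,\cdot)$ is a homeomorphism from $\T$ to the tangent space at $p$.
\end{theorem}

Until the theorem is proved, $B$ is of affine type.
The statement does not depend on the initial seed, so we take $t_0$ to be neighboring and use the indexing and the vector $v$ of Theorem~\ref{neigh}.

Since $\G$ is dense, Proposition~\ref{bounds}.\ref{lip} extends $f_a$ to all $a\in\T$ by continuity in~$a$, and the same estimate holds for the extension.
Each $f_a$ is convex, and $f_{\tau a}=\tau f_a$ for $\tau\ge0$.
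We set $\ell_a=a\cdot w+f_a(\xi)$ for all $a\in\T$.
We will use twice the fact that when differentiable convex functions converge pointwise to a differentiable function, their gradients converge locally uniformly \cite[Theorem~25.7]{Rockafellar}.

The first step is to compute $f_v$.
Write $\xi_*=(\xi_{n-1},\xi_n)$.

\begin{proposition}\label{twist}
The function $f_v$ is smooth and depends only on $\xi_*$.
There is a linear function of $\xi_*$ whose derivative along the vector field $v+\Omega\nabla f_v$ is everywhere positive.
\end{proposition}
\begin{proof}
Let $B_*$, $D_*$, and $v_*$ be the restrictions of $-B$, $D$, and $v$ to the affine indices.
The matrix $B_*$ is invertible, so we can define $\zeta\in\reals^2$ by $\xi_*=B_*^T\zeta$.
Consider the coefficient-free cluster algebra for $B_*$, with the initial cluster evaluated at $e^\zeta$.
Number its cluster variables $z_k$ for $k\in\mathbb Z$ so that $z_1$ and $z_2$ are the initial ones, in some order, and so that one of the following cases holds.
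We number the entries of $\zeta$ to match.
The invariants $\theta$ below are those of Sherman and Zelevinsky~\cite{SZ}.

In the first case, $z_{k-1}z_{k+1}=z_k^2+1$ for all $k$.
Set $m=1$, $u_j=z_j$, and
\[\theta=\frac{z_1}{z_2}+\frac{z_2}{z_1}+\frac1{z_1z_2}.\]
Then $\theta=(z_{k-1}+z_{k+1})/z_k$ for all $k$.
In the second case, $z_{k-1}z_{k+1}$ is $z_k^4+1$ for odd $k$ and $z_k+1$ for even $k$.
Set $m=2$, $u_j=z_{2j+1}$, and
\[\theta=\frac{z_1^2}{z_2}+\frac{z_2}{z_1^2}+\frac2{z_1^2}+\frac1{z_1^2z_2}.\]
Then $\theta=(z_{k-1}+z_{k+1}+2)/z_k^2$ for odd $k$ and $\theta=(z_{k-1}^2+z_{k+1}^2)/z_k$ for even $k$.

In both cases, $u_{j-1}+u_{j+1}=\theta u_j$ and $\theta>2$.
Thus $\theta=2\cosh L$ for a smooth positive function $L(\zeta)$, and $u_j=Ae^{jL}+A'e^{-jL}$.
Since all $u_j$ are positive, $A$ and $A'$ are nonnegative.
Neither is zero, because $u_{j-1}u_{j+1}>1$ in the first case and $u_ju_{j+1}>1$ in the second.
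Therefore $|j|^{-1}\log u_j\to L$ as $j\to\pm\infty$.

The $F$-polynomials along the sequence in Lemma~\ref{approach} depend only on $B_*$.
The logarithm of the $F$-polynomial of $u_j$, evaluated at $e^{\xi_*}$, is $\log u_j-\g(u_j)\cdot\zeta$, where $\g(u_j)$ is the rank-$2$ $\g$-vector.
Along the sequence, these $\g$-vectors grow linearly, and $D_*\g(u_j)/|j|$ converges to $v_*/\kappa$ for some $\kappa>0$.
By Lemma~\ref{approach} and the continuity of $f_a$ in $a$,
\[f_v(\xi)=\kappa L(\zeta)-(D_*^{-1}v_*)\cdot\zeta.\]
This proves the first assertion.

The affine block of $\Omega$ is $D_*B_*$, so the affine entries of $v+\Omega\nabla f_v$ are $\kappa D_*\nabla_\zeta L$.
Thus along this vector field, $\dot\zeta=\kappa B_*^{-T}D_*\nabla_\zeta L$.
The matrix $B_*^{-T}D_*$ is nonzero and skew-symmetric, so $\dot\zeta$ is a nonzero constant times $(\partial_2L,-\partial_1L)$.
The derivative of $m\zeta_1-\zeta_2$ is therefore a nonzero constant times $\partial_1L+m\,\partial_2L$.
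The last expression is everywhere negative, because moving $\zeta$ in the direction $(1,m)$ fixes the first two terms of $\theta$ and decreases the others.
\end{proof}

The second step is to split length functions on the wall.

\begin{proposition}\label{split}
Suppose $a=a_0+\lambda v\in\wall$, as in Theorem~\ref{neigh}.\ref{halfplane}.
Then $\ell_a=\ell_{a_0}+\lambda\ell_v$ and $\{\ell_{a_0},\ell_v\}=0$.
\end{proposition}
\begin{proof}
By Proposition~\ref{cover}, $a_0\in\sigma_t$ for some neighboring seed $t$.
Mutation maps are homeomorphisms that preserve the imaginary ray.
Thus Lemma~\ref{approach}, applied to $t$, gives points $v_k\to v$ such that each $v_k$ shares a chamber with $a_0$.
Then $\ell_{a_0+\lambda v_k}=\ell_{a_0}+\lambda\ell_{v_k}$, and $\{\ell_{a_0},\ell_{v_k}\}=0$ by Lemma~\ref{flow}.\ref{commute}.
Now let $k\to\infty$.
Since $f_v$ is smooth, $\nabla f_{v_k}\to\nabla f_v$, so the bracket passes to the limit by~\eqref{bracket}.
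\end{proof}

\begin{proposition}\label{extend}
For every $a\in\T$, the function $\ell_a$ is smooth and its flow $\Phi_a$ is complete.
The maps $E(p,a)=\pi(\Phi^1_a\tp)$ and $V(p,a)=a+\Omega\nabla f_a(\xi(p))$, where $p=\pi(\tp)$, are continuous on $\Pos\times\T$.
\end{proposition}
\begin{proof}
Smoothness follows from Propositions~\ref{twist} and~\ref{split}.
Proposition~\ref{bounds}.\ref{lip}, with $b=0$, shows that the convex function $f_a$ has at most linear growth.
Thus $\nabla f_a$ is bounded and the solutions of~\eqref{ode} exist for all time.
If $a_k\to a$, then $f_{a_k}\to f_a$ pointwise, so $\nabla f_{a_k}\to\nabla f_a$ locally uniformly.
Thus $V$ is continuous.
The limiting vector field is smooth, so its solutions are unique, and the continuity of $E$ follows from the continuous dependence of solutions on the equation and on the initial point \cite[Theorem~II.3.2]{Hartman}.
\end{proof}

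By Lemma~\ref{flow}.\ref{is flow}, these maps extend the maps of Section~\ref{quake sec}.
Since $\G$ is dense, they are the only continuous extensions.
In particular, they do not depend on which neighboring seed was chosen as $t_0$.

\begin{proof}[Proof of Theorem~\ref{affine}]
Fix $p=\pi(\tp)$ and let $\Psi$ be either $E(p,\cdot)$ or $V(p,\cdot)$.
We have seen that $\Psi$ is continuous.

We first show that $\Psi$ is injective on $\wall$.
Suppose $a=a_0+\lambda v$ and $b=b_0+\mu v$ are in $\wall$ and $\Psi(a)=\Psi(b)$.
By Proposition~\ref{split}, $\ell_v$ Poisson-commutes with $\ell_{a_0}$ and $\ell_{b_0}$, and $\Phi_a^\tau=\Phi_v^{\lambda\tau}\Phi_{a_0}^\tau$.
Therefore
\[\ell_b(\Phi_a^\tau\tp)=\ell_{b_0}(\Phi_{a_0}^\tau\tp)+\mu\ell_v(\tp),\]
and the same holds with $a$ and $b$ exchanged.
Both functions are convex by Lemma~\ref{flow}.\ref{convex}, so Lemma~\ref{rigid} applies.
A second appeal to Lemma~\ref{flow}.\ref{convex} shows that $a_0$ and $b_0$ lie in a common chamber.

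The smallest cones of $\F_B$ containing $a_0$ and $b_0$ are faces of that chamber, and they lie in the relative boundary of $\wall$, which is a linear subspace.
Together they span a face of the chamber that lies in the same subspace.
By Proposition~\ref{cover}, there is a neighboring seed $t$ with $a_0,b_0\in\sigma_t$.
We may take $t$ as the initial seed, and by Theorem~\ref{neigh}.\ref{type C}, doing so preserves the decompositions of $a$ and $b$.
Now $f_{a_0}=0$, so the equation for $\xi$ along $\Phi_a$ is
\[\dot\xi=a_0+\lambda\bigl(v+\Omega\nabla f_v(\xi)\bigr),\]
and similarly for $b$.
The affine entries of $a_0$ and $b_0$ are zero, and $\nabla f_v$ depends only on $\xi_*$.
Thus $\xi_*$ follows one fixed vector field on $\reals^2$, for time $\lambda$ in one earthquake and for time $\mu$ in the other.
By Proposition~\ref{twist}, that vector field has no zeros and no closed orbits, so $\Psi(a)=\Psi(b)$ forces $\lambda=\mu$.
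The displayed equation then gives $\Psi(a)-\Psi(b)=a_0-b_0$ in coordinates, so $a=b$.

Next, let $U=\T\setminus\wall$.
This is a dense open set contained in $\G$.
By Theorem~\ref{unique}, $\Psi$ is injective on $U$, so it is an open map on $U$ by invariance of domain.
Suppose $\Psi(a)=\Psi(b)$ for some $a\in U$ and $b\in\wall$.
Choose disjoint open sets $N\subseteq U$ and $N'$ with $a\in N$ and $b\in N'$.
Since $\Psi(N)$ is an open set containing $\Psi(b)$, some point of $N'\cap U$ has its image in $\Psi(N)$.
This contradicts injectivity on $U$.
We conclude that $\Psi$ is injective on $\T$, and thus is a homeomorphism onto an open set.

It remains to prove surjectivity.
The image of $V(p,\cdot)$ is an open set that contains $0$ and is closed under positive scaling, so it is the whole tangent space.
By Proposition~\ref{bounds}.\ref{displace} and continuity, there is an $M$ such that $|\xi(E(p,a))-a|\le M$ for all $a\in\T$.
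Given $\xi'\in\reals^n$, the map $a\mapsto\xi'+a-\xi(E(p,a))$ sends the closed ball of radius $M$ about $\xi'$ to itself.
By Brouwer's theorem it has a fixed point $a$, and then $\xi(E(p,a))=\xi'$.
\end{proof}

We conclude with the classification in the acyclic case.

\begin{corollary}\label{acyclic}
Suppose $B$ is acyclic and indecomposable, and let $p\in\Pos$.
Then $\{E(p,a):a\in\G\}$ is dense in $\Pos$ if and only if $B$ is of finite or affine type.
\end{corollary}
\begin{proof}
The set is dense in finite type by~\cite{AIK} (or by the proof above, with no wall) and in affine type by Theorem~\ref{affine}.
In all other cases, $\G$ is not dense, by a theorem of Yurikusa~\cite{Yurikusa}.
Since $\G$ is closed under positive scaling, its complement then contains balls of arbitrarily large radius.
Mutating once at each index, in an acyclic order, shows that the nonpositive orthant is a chamber.
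Thus by Proposition~\ref{bounds}.\ref{displace}, the points $\xi(E(p,a))$ lie within a bounded distance of $\G$, so they miss an open set.
\end{proof}

\begin{remark}
The proof of Corollary~\ref{acyclic} shows that, whenever there is a green-to-red sequence, density of $\G$ is necessary for the earthquake theorem.
We have not proved that it is sufficient.
In particular, existence is not settled here for the extended affine types, where Theorem~\ref{unique} gives only uniqueness along $\G$.
When $\G$ is dense, Proposition~\ref{bounds} still defines a convex function $f_a$ for every tropical point~$a$.
What is missing is a proof that these functions are smooth, together with a replacement for the type-C reduction in the proof of injectivity outside~$\G$.
\end{remark}

\end{document}
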